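\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}
\newtheorem*{maintheo}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chicrit}{\chi_{\operatorname{crit}}(c)}

\begin{document}

\title[High-order phase transitions: a short proof]{High-order phase transitions of quadratic maps: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coronel and Rivera-Letelier: There is a transitive quadratic map with a non-recurrent critical point, whose real and complex geometric pressure functions approach a linear function at the rate~$\exp(-x^{-2})$ and then coincide with it.
The upper bound on the pressure is a geometric series, and the lower bound comes from explicit Bernoulli measures.
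\end{abstract}

\maketitle

\section{Introduction}
In the thermodynamic formalism of Sinai, Ruelle, and Bowen, the pressure of the potential~$-t \log |Df|$ of a uniformly expanding conformal map~$f$ is a real analytic function of~$t$.
For maps with critical points, analyticity often persists on an interval of values of~$t$, see for example~\cite{PrzRiv11}.
A value of~$t$ at which it fails is called a \emph{phase transition}.

A phase transition can occur even if the critical point is non-recurrent.
Makarov and Smirnov showed this for certain conformal Cantor sets~\cite[\S5]{MakSmi03}, and Coronel and Rivera-Letelier for quadratic maps~\cite{CorRiv13}.
In~\cite{CorRiv15} the latter authors found a quadratic map whose phase transition has infinite contact order.
Their proof builds on~\cite{CorRiv13}.
It uses Yoccoz puzzles and para-puzzles, the pressure of an induced map with infinitely many branches, and a Bowen type formula.
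Here we prove the same theorem without these tools, and without using any result of either paper.

\subsection{Statement of results}
Given~$c$ in~$[-2,-1]$, let~$J_c$ be the Julia set of~$f_c(z) := z^2 + c$, and let~$I_c$ be the invariant interval~$[c, f_c(c)]$.
The real and complex \emph{geometric pressure functions}~$P_c^{\R}$ and~$P_c^{\C}$ are given by
$$ t \mapsto \sup_{\mu} \left( h_\mu(f_c) - t \int \log |Df_c| \, d\mu \right), $$
where~$\mu$ runs over the invariant Borel probability measures on~$I_c$ and on~$J_c$, respectively.
Put
$$ \chicrit := \liminf_{m \to +\infty} \frac{1}{m} \log |Df_c^m(c)|. $$

\begin{maintheo}
There are parameters~$c > -2$, arbitrarily close to~$-2$, for which the critical point of~$f_c$ is non-recurrent, $f_c$ is topologically exact on~$I_c$, and the following holds for some positive constants~$t_*$, $A$, $B^+$, and~$B^-$.
For~$t \ge t_*$,
$$ P_c^{\R}(t) = P_c^{\C}(t) = - t \frac{\chicrit}{2}, $$
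and for~$t$ in~$[t_*/2, t_*)$,
\begin{multline*}
- t \frac{\chicrit}{2} + 2^{-\left(\frac{A}{t_* - t} + B^-\right)^2}
\le P_c^{\R}(t) \le P_c^{\C}(t)
\\ \le
- t \frac{\chicrit}{2} + 2^{-\left(\frac{A}{t_* - t} - B^+\right)^2}.
\end{multline*}
Consequently, at the point~$t_*$ the functions~$P_c^{\R}$ and~$P_c^{\C}$ are of class~$C^2$ and are not real analytic.
\end{maintheo}

The proof gives~$A = t_*$ and~$B^+ = 1$.
As in~\cite{CorRiv15}, the last assertion is a consequence of the displayed formulas and concerns the single point~$t_*$.
Precisely, it says that the one-sided derivatives of these convex functions agree at~$t_*$ and are differentiable there.

\subsection{Notes and references}
The mechanism producing the transition is that of~\cite{MakSmi03,CorRiv13,CorRiv15}.
After a long stay near the positive fixed point, the critical orbit falls into an expanding Cantor set.
There it follows one periodic orbit, apart from rare excursions to a more expanding one, and the pressure is governed by a ``postcritical series''.
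Our Propositions~\ref{p:upper} and~\ref{p:lower} take the place of~\cite[Propositions~D and~6.2]{CorRiv13}.
Time scales of the form~$2^{j^2}$, and the idea of summing the distortion along orbits that connect periodic points, come from~\cite{CorRiv15}.
A related transition for quadratic-like maps is obtained in~\cite{CorRiv19}, again with the inducing scheme of~\cite{CorRiv13}.
Beyond its Main Theorem, \cite{CorRiv15} has results on conformal measures and equilibrium states, which we do not treat.

Cutting orbits into free and bound pieces is the method of Benedicks and Carleson~\cite{BenCar85}.
The metric of~\S\ref{ss:metric} comes from the Ulam--von Neumann conjugacy for~$c = -2$, and it is used for nearby parameters in Yoccoz's proof of Jakobson's theorem~\cite{Yoc19}.

\subsection{Strategy and organization}
In~\S\ref{s:preliminaries} we define a Cantor set by~$2$ explicit real inverse branches of~$f_c^2$, and find the parameter by the intermediate value theorem.
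The periodic orbits involved have periods~$1$ and~$2$, so their multipliers are explicit.

In~\S\ref{s:series} we choose an itinerary whose excursions are all identical.
Each of them multiplies the derivative along the critical orbit by the same factor, up to a summable error (Proposition~\ref{p:derivatives}).
Thus the distortion is absorbed in the value of~$t_*$, and the postcritical series reduces to an explicit numerical one (Proposition~\ref{p:series}).
In~\cite{CorRiv15} the excursions get longer and longer, and the distortion produces a second term in the exponent, whose dependence on~$c$ has to be studied.

The main simplification is in~\S\ref{s:pressure}.
In the metric of~\S\ref{ss:metric}, the map expands by a factor at least~$\sqrt{3}$ at every point, real or not, outside a small disk about~$0$.
An orbit entering this disk shadows the critical orbit for a while, and for a given endpoint and a given duration there are at most~$2$ ways of doing so.
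This bounds the sum over the whole complex tree of preimages by a geometric series (Proposition~\ref{p:upper}).
For the lower bound, a single finite horseshoe suffices for each~$t < t_*$ (Proposition~\ref{p:lower}).

\section{Preliminaries}
\label{s:preliminaries}
We write~$f$ for~$f_c$, and usually omit~$c$ from the notation.
We write~$a \lesssim b$ if~$a \le Cb$, $a = O(b)$ if~$|a| \le Cb$, and~$a \asymp b$ if~$a \lesssim b \lesssim a$.
Except in~\S\ref{ss:lower}, the constant~$C > 0$ is \emph{absolute}; in particular, it does not depend on~$c$ or~$t$.

\subsection{Quadratic polynomials}
Apart from Abramov's formula, recalled in~\S\ref{ss:lower}, we use the following general facts for~$c$ in~$[-2,-1]$.
\begin{enumerate}
\item[(F1)]
The filled Julia set of~$f$ is contained in~$\{ |z| \le 2 \}$.
If it is different from~$J_c$, then either the orbit of~$0$ converges to an attracting or parabolic cycle, or its closure contains the boundary of a Siegel disk~\cite[\S\S8--11, 16]{Mil06}.
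\item[(F2)]
If all periodic points in~$I_c$ are repelling, then every nondegenerate subinterval of~$I_c$ has an iterate containing~$0$, see~\cite{Guc79} or~\cite[Chapter~II]{dMevSt93}.
\item[(F3)]
For~$t > 0$ and every~$w$ in~$J_c$ outside a set of Hausdorff dimension~$0$,
$$ P_c^{\C}(t) = \limsup_{m \to +\infty} \frac{1}{m} \log \sum_{z \in f^{-m}(w)} |Df^m(z)|^{-t}. $$
This is the equality of the variational and tree pressures, valid for all rational maps of degree at least~$2$, see~\cite{Prz99} and~\cite[Theorem~A]{PrzRivSmi04}.
\end{enumerate}

\subsection{A singular metric}
\label{ss:metric}
The fixed points of~$f$ are~$\beta := (1 + \sqrt{1 - 4c})/2$ and~$\alpha := 1 - \beta$.
The number
$$ \eps := c + \beta = \beta(2 - \beta) $$
vanishes for~$c = -2$ and is positive for~$c > -2$.
Put~$q(z) := |z^2 - \beta^2|$, and when~$f^m(z) \neq \pm \beta$ put
$$ \| Df^m(z) \| := |Df^m(z)| \left( \frac{q(z)}{q(f^m(z))} \right)^{1/2}. $$
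This quantity obeys the chain rule.
Since~$f(z) - \beta = z^2 - \beta^2$ and~$f(z) + \beta = z^2 + \eps$, we have
\begin{equation}
\label{e:metric}
\| Df(z) \| = 2 \left| 1 + \frac{\eps}{z^2} \right|^{-1/2}.
\end{equation}
Moreover~$q \le 8$ on~$J_c$, and if~$c \le -1.99$, then~$q \asymp 1$ on~$\{ |z| \le 1.85 \}$.

\subsection{The expanding Cantor set}
Put~$X := [-1.85, 0]$ and~$g(x) := \sqrt{x - c}$, and consider the inverse branches of~$f^2$
$$ \psi_0(x) := - g(g(x))
\quad \text{and} \quad
\psi_1(x) := - g(-g(x)). $$
Note that~$\psi_0$ is decreasing.
When~$c = -2$, for~$x$ in~$X$ and~$a$ in~$\{0,1\}$ we have~$0.38 < g(x) \le \sqrt{2}$ and~$0.76 < |\psi_a(x)| < 1.848$.
So we can fix~$c_0$ in~$(-2, -1.99)$ such that for all~$c$ in~$[-2, c_0]$ and~$x$ in~$X$,
\begin{equation}
\label{e:branches}
g(x) \ge \tfrac{3}{8},
\qquad
-1.85 \le \psi_a(x) \le - \tfrac{3}{4},
\qquad
g^r(x) \ge \tfrac{3}{2} \ \text{ for } r \ge 2.
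\end{equation}
The last inequality holds because~$y \ge 3/8$ implies~$g(y) \ge 3/2$.
From now on~$c$ is in~$[-2, c_0]$.
Then~$\psi_a$ maps~$X$ into itself, and on~$X$
$$ |D\psi_a| = (4 g |\psi_a|)^{-1} \le \theta := 8/9. $$
Hence for each sequence~$\eta = \eta_0 \eta_1 \cdots$ of~$0$'s and~$1$'s, the limit
$$ \pi(\eta) := \lim_{k \to +\infty} \psi_{\eta_0} \circ \cdots \circ \psi_{\eta_k}(0) $$
exists uniformly in~$c$, and is therefore continuous in~$c$.
Denoting the shift by~$\sigma$, we have~$f^2 \circ \pi = \pi \circ \sigma$.

The point~$\pi(1^\infty)$ is~$\alpha$.
The point~$\pi(0^\infty)$ has period~$2$, so its orbit consists of the roots of~$z^2 + z + c + 1$, and its Lyapunov exponent is
$$ \chi := \tfrac{1}{2} \log |4(c + 1)| \in (0, \log 2]. $$

\subsection{Parameters}
Let~$\omega$ be a sequence of~$0$'s and~$1$'s.
For~$c$ in~$(-2, c_0]$ and an integer~$n \ge 2$, we say that~$(c, n)$ \emph{realizes}~$\omega$ if
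$$ c = - g^n(\pi(\omega)). $$

\begin{lemm}
\label{l:parameter}
For each~$c_1$ in~$(-2, c_0]$ and every sufficiently large~$n$, there is~$c$ in~$(-2, c_1)$ such that~$(c, n)$ realizes~$\omega$.
\end{lemm}
\begin{proof}
The map~$g$ sends~$[c, \beta)$ into itself, and its iterates converge to~$\beta$.
So the continuous function~$c \mapsto c + g^n(\pi(\omega))$ is smaller than~$\eps$, and converges pointwise to~$\eps$ as~$n \to +\infty$.
It is thus negative at~$-2$, and positive at~$c_1$ for large~$n$.
\end{proof}

\begin{lemm}
\label{l:orbit}
If~$(c, n)$ realizes~$\omega$, then the points~$v_m := f^m(c)$, $m \ge 0$, satisfy
\begin{equation}
\label{e:orbit}
|v_m| \ge \tfrac{3}{8},
\qquad
4 |v_m v_{m + 1}| \ge \tfrac{9}{8},
\qquad
|v_m| \ge \tfrac{3}{2} \ \text{ if } m \le n - 2.
\end{equation}
Furthermore, $0$ is non-recurrent, $I_c \subset J_c$, and all periodic points in~$I_c$ are repelling.
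\end{lemm}
\begin{proof}
For~$m < n$ we have~$|v_m| = g^{n - m}(\pi(\omega))$.
For~$k \ge 0$ we have~$v_{n + 2k} = \pi(\sigma^k \omega)$ and~$|v_{n + 2k + 1}| = g(v_{n + 2k + 2})$.
So~\eqref{e:branches} gives the first and third inequalities, and shows that one of any~$2$ consecutive points has modulus at least~$3/4$.
This gives the second inequality.

By~\eqref{e:orbit}, the orbit of~$0$ is non-recurrent and does not converge to an attracting or parabolic cycle.
Its closure is real, so it cannot contain the boundary of a Siegel disk.
By~(F1), the filled Julia set equals~$J_c$, and so~$I_c \subset J_c$.
A real non-repelling cycle would be attracting or parabolic, and its basin would give the filled Julia set nonempty interior.
\end{proof}

\section{The postcritical series}
\label{s:series}
We now fix the itinerary and compute the derivatives along the critical orbit (\S\ref{ss:itinerary}).
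We then estimate the series formed with these derivatives (\S\ref{ss:estimates}).

\subsection{The itinerary}
\label{ss:itinerary}
Let~$c$ be in~$(-2, c_0]$.
For a sequence~$\eta$, put~$x := \pi(\eta)$ and~$\varphi(\eta) := \log \| Df^2(x) \| - 2\chi$.
By~\eqref{e:metric},
$$ \varphi(\eta) = \log 4 - 2 \chi - \frac{1}{2} \log \left( 1 + \frac{\eps}{x^2} \right) - \frac{1}{2} \log \left( 1 + \frac{\eps}{f(x)^2} \right). $$
Since~$|x|$ and~$|f(x)|$ are in~$[3/8, 2]$, it follows that
\begin{equation}
\label{e:holder}
|\varphi(\eta) - \varphi(\eta')| \lesssim \eps \theta^k
\quad \text{if~$\eta$ and~$\eta'$ share their first~$k$ symbols.}
\end{equation}
Using~$\alpha^2 - |c + 1| = \alpha + 1 = 2 - \beta$, we also get
$$ \varphi(0^\infty) = 0
\quad \text{and} \quad
\varphi(1^\infty) = \log \frac{\alpha^2}{|c + 1|} \asymp \eps. $$
The gain in expansion due to one excursion~$1^M$ is measured by
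\begin{equation}
\label{e:gamma}
\gamma := \sum_{s = 1}^{M} \varphi(1^s 0^\infty) + \sum_{s = 1}^{+\infty} \varphi(0^s 1^M 0^\infty).
\end{equation}
By~\eqref{e:holder} we have~$\gamma = M \varphi(1^\infty) + O(\eps)$, with a constant independent of~$M$.
So we can fix an absolute integer~$M \ge 1$ such that
$$ \gamma > 0 \quad \text{and} \quad \gamma \asymp \eps \quad \text{for all~$c$ in~$(-2, c_0]$}. $$

Our itinerary, which does not depend on~$c$, is
$$ \omega := 0^{\ell_1} 1^M 0^{\ell_2} 1^M \cdots,
\quad \text{where }
\ell_i :=
\begin{cases}
2^{j^2} & \text{if~$i = j^2 + j$ for an integer~$j \ge 1$}; \\
i & \text{otherwise}.
\end{cases} $$
Note that~$\ell_i \ge i$ for every~$i$.
The word~$0^{\ell_i} 1^M$ starts at position~$k_i := \sum_{r = 1}^{i - 1} (\ell_r + M)$, and
\begin{equation}
\label{e:position}
k_{i + 1} \le i(i + M) + \sum_{r = 1}^{j} 2^{r^2} \lesssim 2^{j^2}
\quad \text{for } i = j^2 + j.
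\end{equation}
\emph{For the remainder of the paper, $(c, n)$ is a pair realizing~$\omega$}.
Put
$$ E_m := \exp(- m \chi) |Df^m(c)|. $$

\begin{propalph}
\label{p:derivatives}
We have~$E_m \gtrsim (3/2)^m$ for~$0 \le m \le n$, and for every~$i \ge 1$
$$ E_m \asymp E_n \exp(\gamma i)
\quad \text{if } n + 2k_i \le m < n + 2k_{i + 1}. $$
In particular, $\chicrit = \chi$.
\end{propalph}
\begin{proof}
The first estimate follows from~\eqref{e:orbit} and~$\chi \le \log 2$.

Let~$k_i \le k < k_{i + 1}$.
Then~$\sigma^k \omega$ starts with~$u 0^{\ell_{i + 1}}$, where~$u$ is the suffix of~$0^{\ell_i} 1^M$ of length~$k_{i + 1} - k$.
By~\eqref{e:holder},
$$ \varphi(\sigma^k \omega) = \varphi(u 0^\infty) + O(\theta^{k_{i + 1} - k + i}). $$
As~$k$ varies, $\varphi(u 0^\infty)$ runs through the terms of~\eqref{e:gamma}, except for the terms of the second sum with~$s > \ell_i$.
These add up to~$O(\theta^i)$.
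So the sum of~$\varphi(\sigma^k \omega)$ over~$k_i \le k < k_{i + 1}$ is~$\gamma + O(\theta^i)$, and the sum over any part of this range is~$O(1)$.
The errors~$O(\theta^i)$ are summable, so for~$k_i \le k < k_{i + 1}$
$$ \log \| Df^{2k}(v_n) \| - 2k\chi = \sum_{r = 0}^{k - 1} \varphi(\sigma^r \omega) = \gamma i + O(1). $$
Since~$q \asymp 1$ on~$X$, the left side is~$\log (E_{n + 2k}/E_n) + O(1)$.
Together with~$E_{m + 1} \asymp E_m$, this proves the second estimate.
Finally, $k_i \ge i(i - 1)/2$, so~$\frac{1}{m} \log E_m \to 0$.
\end{proof}

\subsection{Estimates}
\label{ss:estimates}
For an integer~$N \ge 1$, $t > 0$, and~$\delta \ge 0$, define the \emph{postcritical series}
$$ \Pi_N(t, \delta) := \sum_{m = N}^{+\infty} \exp(- m \delta) E_m^{-t/2}. $$
Put
$$ t_* := \frac{2 \log 2}{\gamma}
\quad \text{and} \quad
\tau := \frac{t}{t_*},
\quad \text{so that} \quad
\exp(\gamma t/2) = 2^{\tau}. $$
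For~$t \ge t_*$ put~$R := +\infty$ and~$\delta(t) := 0$.
For~$t < t_*$ put
$$ R := \frac{\tau}{1 - \tau} = \frac{t_*}{t_* - t} - 1
\quad \text{and} \quad
\delta(t) := 2^{-R^2}, $$
and note that for every real~$j$
\begin{equation}
\label{e:parabola}
j^2 - \tau (j^2 + j) = \tau j (j - R)/R.
\end{equation}

\begin{propalph}
\label{p:series}
There is an absolute constant~$C_1$ such that, if~$t_* \ge 16$ and~$N \le n$, then for all~$t \ge t_*/2$
$$ \Pi_N(t, \delta(t)) \le \left( C_1 (2/3)^{N/2} \right)^t. $$
\end{propalph}
\begin{proof}
Note that~$t \ge 8$ and~$\tau \ge 1/2$.
By Proposition~\ref{p:derivatives}, for an absolute constant~$C$ the terms with~$m < n$ add up to at most~$C^t (2/3)^{Nt/2}$, and
$$ E_m^{-t/2} \le C^t (2/3)^{Nt/2} \, 2^{-\tau i}
\quad \text{if } n + 2k_i \le m < n + 2k_{i + 1}. $$
The sum of~$\exp(- m \delta(t))$ over this range of~$m$ is at most~$2(\ell_i + M)$, and also at most~$1/\delta(t)$.
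So it suffices to prove
$$ \sum_{i = 1}^{+\infty} \min \{ \ell_i, 1/\delta(t) \} \, 2^{-\tau i} \lesssim 1. $$
The indices with~$\ell_i = i$ contribute at most~$\sum_i i 2^{-i/2}$.
The index~$i = j^2 + j$ contributes~$2^{e_j}$, where~$e_j := \min \{ j, R \}^2 - \tau (j^2 + j)$.
If~$\tau \ge 1$, then~$e_j \le -j$.
If~$\tau < 1$, then~$R^2 = \tau(R^2 + R)$, and with~\eqref{e:parabola} we get
\begin{align*}
e_j & = - \tau j (R - j)/R \le - \tfrac{1}{4} \min \{ j, R - j \} && \text{for } j \le R, \\
e_j & = - \tau (j^2 - R^2) - \tau (j - R) \le - \tfrac{1}{2} (j - R) && \text{for } j > R.
\end{align*}
In both cases~$\sum_j 2^{e_j} \lesssim 1$.
\end{proof}

\section{Estimating the geometric pressure function}
\label{s:pressure}
We bound~$P_c^{\C}$ from above in~\S\ref{ss:upper} and~$P_c^{\R}$ from below in~\S\ref{ss:lower}.
The Main Theorem is deduced in~\S\ref{ss:proof}.

\subsection{The upper bound}
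\label{ss:upper}
Throughout this subsection, $N \ge 1$ is an integer such that
\begin{equation}
\label{e:small}
3 \eps \cdot 4^N \le 1/100.
\end{equation}

\begin{propalph}
\label{p:upper}
There is an absolute constant~$C_2$ such that, if~$t \ge 8$ and~$\delta \ge 0$ satisfy~$C_2^t \, \Pi_N(t, \delta) \le 1/2$, then~$P_c^{\C}(t) \le - t \chi/2 + \delta$.
\end{propalph}

We first describe the orbits that start close to the critical point.

\begin{lemm}[Bound period]
\label{l:bound}
For each~$y$ in~$J_c$ with~$0 < |y|^2 \le 3\eps$, there is a least integer~$b = b(y) \ge 0$ such that~$|f^{b + 1}(y) - v_b| > 1/100$.
It satisfies
$$ b \ge N
\quad \text{and} \quad
|Df^{b + 1}(y)| \asymp |Df^b(c)|^{1/2}. $$
\end{lemm}
\begin{proof}
Put~$y_m := f^{m + 1}(y)$ and~$d_m := |y_m - v_m|$, and allow~$b = +\infty$ for the moment.
We have
$$ d_0 = |y|^2
\quad \text{and} \quad
d_{m + 1} = |y_m + v_m| \, d_m \le 4 d_m, $$
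so~$b \ge N$ by~\eqref{e:small}.
For~$m < b$, the bound~$|v_m| \ge 3/8$ shows that the ratios~$|y_m + v_m|/|2v_m|$ and~$|y_m|/|v_m|$ differ from~$1$ by at most~$3 d_m \le 0.03$.
So by~\eqref{e:orbit},
$$ d_{m + 2} \ge \tfrac{9}{8} (0.97)^2 d_m \ge 1.05 \, d_m
\quad \text{if } m + 2 \le b. $$
It follows that~$b$ is finite and that~$\sum_{m < b} d_m \lesssim 1$.
Multiplying each of the ratios above over~$m < b$, we obtain
$$ d_b/|y|^2 \asymp |Df^b(c)| \asymp |Df^b(y_0)|. $$
Since~$1/100 < d_b \le 4/100$, this gives~$|y| \asymp |Df^b(c)|^{-1/2}$.
Therefore~$|Df^{b + 1}(y)| = 2 |y| \cdot |Df^b(y_0)| \asymp |Df^b(c)|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Put~$p := - t\chi/2 + \delta$, so that~$\exp(-p) \le 2^{t/2}$.
Since~$I_c \subset J_c$, there is~$w$ in~$[-1/4, 1/4] \setminus \{ 0 \}$ for which the formula in~(F3) holds.
The iterated preimages of~$w$ lie in~$J_c$, and they are different from~$\pm \beta$ and, by~\eqref{e:orbit}, from~$0$.

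For such a preimage~$y$, define the \emph{piece starting at~$y$} as the orbit segment~$y, f(y), \ldots, f^l(y)$, where
$$ l :=
\begin{cases}
1 & \text{if } |y|^2 > 3\eps \quad \text{(a \emph{free} piece)}; \\
b(y) + 1 & \text{if } |y|^2 \le 3\eps \quad \text{(a \emph{bound} piece)}.
\end{cases} $$
Its \emph{weight} is~$\exp(- l p) \| Df^l(y) \|^{-t}$.
In a bound piece, each of the points~$f(y), \ldots, f^{l - 1}(y)$ is within~$1/100$ of some~$v_m$, so it is different from~$w$.
Thus a piece never jumps over~$w$, and every orbit segment ending at~$w$ is a concatenation of pieces.

We now bound the total weight of the pieces ending at a given point.
At most~$2$ of them are free.
For these~\eqref{e:metric} gives~$\| Df(y) \| \ge \sqrt{3}$, so each has weight at most~$(2/3)^{t/2}$.

For each~$b \ge N$, at most~$2$ of them are bound with~$b(y) = b$.
Indeed, $f$ is injective on the closed disk of radius~$1/100$ about each~$v_m$, so the endpoint~$f^{b + 1}(y)$ determines successively~$f^b(y), \ldots, f(y)$, and hence~$y$ up to sign.
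Since~$q(y) \asymp 1$ and~$q \le 8$ on~$J_c$, Lemma~\ref{l:bound} gives~$\| Df^{b + 1}(y) \| \gtrsim |Df^b(c)|^{1/2}$.
So the weights of these~$2$ pieces add up to at most~$C_2^t \exp(- b \delta) E_b^{-t/2}$, for an absolute constant~$C_2$.

The total weight of the pieces ending at a given point is therefore at most
$$ 2 (2/3)^{t/2} + C_2^t \, \Pi_N(t, \delta) \le \frac{32}{81} + \frac{1}{2} < 0.9. $$
Weights multiply under concatenation.
Grouping the orbit segments that end at~$w$ by their number~$s$ of pieces, we obtain
$$ \sum_{m = 1}^{+\infty} \exp(- m p) \sum_{z \in f^{-m}(w)} \| Df^m(z) \|^{-t}
\le \sum_{s = 1}^{+\infty} 0.9^s < +\infty. $$
In this sum~$|Df^m(z)| \gtrsim \| Df^m(z) \|$, because~$q(w) \asymp 1$ and~$q(z) \le 8$.
So~(F3) gives~$P_c^{\C}(t) \le p$.
\end{proof}

\subsection{The lower bound}
\label{ss:lower}
In this subsection constants may depend on the pair~$(c, n)$, but not on~$t$, $j$, or~$k$.

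\begin{propalph}
\label{p:lower}
For all~$t > 0$ we have~$P_c^{\R}(t) \ge - t \chi/2$.
Moreover, there is~$B > 0$ such that for all~$t$ in~$[t_*/2, t_*)$
$$ P_c^{\R}(t) \ge - t \chi/2 + 2^{-(R + 1 + B)^2}. $$
\end{propalph}

The proof uses one horseshoe for each long block of~$0$'s in~$\omega$.
The map
$$ G_k := - g^n \circ \psi_{\omega_0} \circ \cdots \circ \psi_{\omega_{k - 1}} : X \to \R $$
is a monotone inverse branch of~$f^{n + 2k}$ sending~$v_{n + 2k}$ to~$c$.
The functions~$\log |Dg^n|$ and~$\log |D\psi_a|$ are Lipschitz on~$X$ and the maps~$\psi_a$ contract by~$\theta$, so~$G_k$ has distortion bounded independently of~$k$:
\begin{equation}
\label{e:distortion}
|DG_k| \asymp |Df^{n + 2k}(c)|^{-1} \quad \text{on } X.
\end{equation}
For~$j \ge 1$ and~$i = j^2 + j$, let~$S_j$ be the set of integers~$k$ in~$[k_i, k_i + \ell_i)$ for which~$G_k$ is increasing.
In this range~$G_{k + 1} = G_k \circ \psi_0$, so the orientation of~$G_k$ alternates and~$S_j$ has~$2^{j^2 - 1}$ elements.

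\begin{lemm}
\label{l:horseshoe}
Put~$V := [-1/4, 0]$.
For every large~$j$ and every~$k$ in~$S_j$, there is a compact interval~$V_k \subset V$ on which the first return time to~$V$ is~$m_k := n + 2k + 1$.
The map~$f^{m_k}$ sends~$V_k$ diffeomorphically onto~$V$, and on~$V_k$
$$ \log |Df^{m_k}| = \tfrac{1}{2} m_k \chi + \tfrac{1}{2} \gamma (j^2 + j) + O(1). $$
\end{lemm}
\begin{proof}
Put~$L := |Df^{n + 2k}(c)|$, which tends to infinity with~$k$.
Let~$x$ be in~$V$.
Then~$1/2 \le x - v_{n + 2k} \le 2$, so by~\eqref{e:distortion} the number~$G_k(x) - c$ is positive and comparable to~$L^{-1}$.
Hence~$\phi_k := - g \circ G_k$ is an inverse branch of~$f^{m_k}$ on~$V$, and~$|\phi_k| \asymp L^{-1/2}$.
For large~$j$ the interval~$V_k := \phi_k(V)$ is thus contained in~$V$.
Moreover,
$$ |Df^{m_k}(\phi_k(x))| = 2 |\phi_k(x)| / |DG_k(x)| \asymp L^{1/2}, $$
and Proposition~\ref{p:derivatives} gives the stated formula.
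Finally, for~$0 < s < m_k$ the point~$f^s(\phi_k(x))$ is of the form~$\pm g^r(x')$ or~$\psi_a(x')$, with~$r \ge 1$ and~$x'$ in~$X$.
By~\eqref{e:branches}, it is not in~$V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let~$j$ be large.
The intervals~$V_k$, for~$k$ in~$S_j$, have different return times, so they are pairwise disjoint.
The first return map~$F$ to~$V$ expands each of them onto~$V$.
So on the set of points whose $F$\nobreakdash-orbit stays in their union, $F$ is conjugate to the full shift on~$2^{j^2 - 1}$ symbols.
Let~$\nu$ be the Bernoulli measure giving the same mass to each symbol, let~$T$ be the average of~$m_k$ over~$S_j$, and put
$$ \mu := \frac{1}{T} \sum_{k \in S_j} \sum_{s = 0}^{m_k - 1} f^s_*(\nu|_{V_k}). $$
This is an $f$\nobreakdash-invariant probability measure on~$I_c$.
We have~$T \asymp 2^{j^2}$, by~\eqref{e:position} and because~$T$ is the average of~$2^{j^2 - 1}$ distinct positive integers.

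Abramov's formula~\cite{Abr59} for the entropy of a first return map reads~$h_\mu(f) = \mu(V) h_\nu(F)$, so~$h_\mu(f) = (j^2 - 1)(\log 2)/T$.
By Lemma~\ref{l:horseshoe},
$$ \int \log |Df| \, d\mu = \frac{1}{T} \int \log |DF| \, d\nu = \frac{\chi}{2} + \frac{\gamma (j^2 + j) + O(1)}{2T}. $$
So there is a constant~$C > 0$ such that for all~$t > 0$ and all large~$j$,
\begin{equation}
\label{e:lower}
P_c^{\R}(t) + t \frac{\chi}{2} \ge \frac{\log 2}{T} \left( j^2 - \tau (j^2 + j) - 1 - Ct \right).
\end{equation}
Letting~$j \to +\infty$ proves the first assertion.

For~$t$ in~$[t_*/2, t_*)$ take~$j := \lceil R \rceil + B$, where~$B$ is a large integer.
By~\eqref{e:parabola}, the expression in parentheses in~\eqref{e:lower} is at least~$B/2 - 1 - Ct_*$.
So we can choose~$B$, independently of~$t$, such that the right side of~\eqref{e:lower} is at least~$2^{-j^2}$.
Since~$j \le R + 1 + B$, this proves the second assertion.
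\end{proof}

\subsection{Proof of the Main Theorem}
\label{ss:proof}
Fix~$N \ge 1$ such that~$C_1 C_2 (2/3)^{N/2} \le 1/2$.
Recall that~$t_* \asymp 1/\eps$, and that~$\eps \to 0$ as~$c \to -2$.
So if~$c_1$ is close enough to~$-2$, then every~$c$ in~$(-2, c_1)$ satisfies~\eqref{e:small} and~$t_* \ge 16$.
Lemma~\ref{l:parameter} gives such a~$c$ and an integer~$n \ge N$ for which~$(c, n)$ realizes~$\omega$.

By Lemma~\ref{l:orbit}, the critical point is non-recurrent and~$P_c^{\R} \le P_c^{\C}$.
By Proposition~\ref{p:derivatives}, $\chicrit = \chi$.
For~$t \ge t_*/2$, Proposition~\ref{p:series} gives~$C_2^t \, \Pi_N(t, \delta(t)) \le 2^{-t} \le 1/2$, so by Proposition~\ref{p:upper}
$$ P_c^{\C}(t) \le - t \chi/2 + \delta(t). $$
Combined with Proposition~\ref{p:lower}, this proves both displayed formulas of the theorem, with~$A = t_*$, $B^+ = 1$, and~$B^- = B$.

To prove topological exactness, take a nondegenerate subinterval of~$I_c$.
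By Lemma~\ref{l:orbit} and~(F2), one of its iterates contains~$0$, so the next one contains a right neighborhood of~$c$.
By~\eqref{e:distortion}, this neighborhood contains~$G_k([v_{n + 2k}, 0])$ for large~$j$ and~$k$ in~$S_j$.
Since~$\omega_k = 0$, \eqref{e:branches} gives~$v_{n + 2k} \le -3/2$, so a further iterate contains~$[-3/2, 0]$.
The next~$2$ iterates contain~$[c, 0]$ and~$I_c$, respectively.

Finally, let~$P$ be either of the pressure functions and put~$\Delta(t) := P(t) + t \chi/2$.
This function vanishes on~$[t_*, +\infty)$ and is positive on~$[t_*/2, t_*)$, so it is not real analytic at~$t_*$.
It is convex, so for small~$s > 0$ its one-sided derivatives at~$t_* - s$ lie between~$-\Delta(t_* - 2s)/s$ and~$0$.
They therefore tend to~$0$ faster than every power of~$s$, and so they are differentiable at~$t_*$, with~$\Delta'(t_*) = \Delta''(t_*) = 0$.
\qed

\end{document}
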